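# RECOVERING THE SINGULAR IDEAL OF AN AMENABLE GROUPOID FROM ITS ALGEBRAIC PART

Claude

*Autonomous unpublished manuscript*

*2020 Mathematics Subject Classification: 22A22, 46L05, 20E28, 20M18.*

**Abstract.** We give a group-theoretic condition under which the compactly supported functions are dense in the singular ideal of a second countable, amenable, non-Hausdorff étale groupoid. It holds, whatever the isotropy groups, if the limit subgroups are profinitely closed or subnormal. It also holds, whatever the limit subgroups, if the isotropy groups are linear, or embed in Grigorchuk's group, or are extensions of such groups with locally finite kernel. For ample groupoids this presents the essential C\*-algebra by tight representations and linear relations. The question for all amenable groupoids is not settled.

## 1. Introduction

Let $\mathcal G$ be a second countable étale groupoid, possibly non-Hausdorff. An open set on which the range and source maps are injective is called a *slice*. Suppose that the unit space is totally disconnected, and that $\mathcal S$ is an inverse semigroup of compact slices forming a basis. Exel proved in [6] that $\mathcal S$ determines $\mathcal G$, and that the representations of $C^*(\mathcal G)$ come from the tight representations of $\mathcal S$.

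It has since become clear that, for non-Hausdorff groupoids, another algebra has the expected ideal structure. The functions in $C^*_r(\mathcal G)$ which vanish on a dense set form the *singular ideal* $J$, and the quotient $C^*_{\rm ess}(\mathcal G)=C^*_r(\mathcal G)/J$ is the *essential* C\*-algebra [7], [13]. Each linear combination of the functions $1_S$, for $S\in\mathcal S$, which lies in $J$ gives a relation in this quotient. To extend Exel's universal property one must know whether these relations suffice. Writing $\mathcal C_c(\mathcal G)$ for the span of the compactly supported continuous functions on slices, we are led to a problem going back to [5].

**1.1. Question.** Is $J\cap\mathcal C_c(\mathcal G)$ dense in $J$?

Martínez and Szakács [15] gave non-amenable counterexamples and asked what happens in the amenable case. Building on [3] and [11], Gonzales and Hume [8] obtained positive answers in several situations, among them finite isotropy and amenable bundles of groups. They also reduced the amenable case to a problem about groups. Each isotropy group $\Gamma$ carries a compact, conjugation-invariant set $\mathcal X$ of *limit subgroups*, and one must decide whether the common kernel of the representations on $\ell^2(\Gamma/H)$, for $H\in\mathcal X$, is generated by elements of $\mathbb C\Gamma$. If this happens for every such $\mathcal X$, then $\Gamma$ has the *Density Property*. Their Question 3.6 asks which amenable groups have it.

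We prove that density can fail only if some $H\in\mathcal X$ meets a finitely generated subgroup $\Delta\le\Gamma$ in an *exceptional* subgroup of $\Delta$, as defined in (4.1). Such a subgroup is in particular proper, confined, and dense in the profinite topology of $\Delta$. This has two kinds of consequences.

* For every amenable $\Gamma$, density holds if each member of $\mathcal X$ is profinitely closed or subnormal.
* An amenable group has the Density Property if all maximal subgroups of its finitely generated subgroups have finite index. So does any extension of it with locally finite kernel.

The second statement covers all amenable linear groups and all metabelian groups. It also covers Grigorchuk's group, which to our knowledge is the first example that is not elementary amenable. For all these groups it decides when two quasi-regular representations are weakly equivalent, a problem of Bekka and Kalantar [2] which Hume [12] poses for amenable groups.

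We fall short of answering Question (1.1) for every amenable groupoid. Exceptional subgroups do exist in amenable groups, and our method says nothing about them.

The proof is an induction on the number of finitely generated subgroups needed to cover $\mathcal X$. This number drops when one passes to the point stabilizers of a finite quotient action. The main difficulty is then to turn relations valid on the separate fibres into a relation valid everywhere. For this we adapt two tools from the theory of finite normalizing extensions: the integrality theorem of Paré and Schelter [16], in the form given by Lorenz and Passman [14], and the essential version of Maschke's theorem [17]. Proofs of both are included. Their use here is close in spirit to Robson's lying-over theorems [19].

## 2. Preliminaries

All groups are countable. Representations of a group $\Gamma$ are unitary, and are extended to $\mathbb C\Gamma$ and $C^*(\Gamma)$. The set of subgroups of $\Gamma$ is closed in $\{0,1\}^\Gamma$, hence compact and metrizable. A closed, conjugation-invariant subset $\mathcal X$ of it will be called a *family* in $\Gamma$. We put
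$$\lambda_{\mathcal X}=\bigoplus_{H\in\mathcal X}\lambda_{\Gamma/H},\qquad J(\mathcal X)=\ker\lambda_{\mathcal X}\subseteq C^*(\Gamma),\qquad I(\mathcal X)=J(\mathcal X)\cap\mathbb C\Gamma ,$$
so that $I(\emptyset)=\mathbb C\Gamma$. The $*$-ideal $I(\mathcal X)$ is dense in $J(\mathcal X)$ exactly when every representation vanishing on $I(\mathcal X)$ is weakly contained in $\lambda_{\mathcal X}$.

Write $\delta_H$ for the basis vector of $\ell^2(\Gamma/H)$ at the trivial coset. By invariance, $a\in I(\mathcal X)$ if and only if $a\delta_H=0$ for all $H\in\mathcal X$. If $a$ has finite support $F$, the condition $a\delta_H=0$ depends only on $H\cap F^{-1}F$, so it defines a clopen set of subgroups.

**2.1. Lemma.**

(i) *If $\mathcal Y$ and $\mathcal Z$ are families, then $I(\mathcal Y)I(\mathcal Z)\subseteq I(\mathcal Y\cup\mathcal Z)$.*

(ii) *If $(\mathcal Y_\alpha)$ is a chain of families, then $I(\bigcap_\alpha\mathcal Y_\alpha)=\bigcup_\alpha I(\mathcal Y_\alpha)$.*

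(iii) *If $\Delta\le\Gamma$, then $\mathcal X|_\Delta=\{H\cap\Delta:H\in\mathcal X\}$ is a family in $\Delta$, and $I(\mathcal X|_\Delta)=I(\mathcal X)\cap\mathbb C\Delta$.*

*Proof.* Part (i) holds because both factors are ideals. For (ii), a clopen set containing the intersection contains some $\mathcal Y_\alpha$, by compactness. For (iii), the map $H\mapsto H\cap\Delta$ is continuous, and the $\Delta$-orbit of the trivial coset in $\Gamma/H$ is $\Delta/(H\cap\Delta)$. ∎

**2.2. Definition.** A *cover* of $\mathcal X$ is a finite list $K_1,\dots,K_k$ of finitely generated subgroups such that every $H\in\mathcal X$ contains some $K_i$. A *resolution* of a representation $\pi$, relative to this cover, is a list of positive operators $E_1,\dots,E_k$ such that
$$\sum_{i=1}^kE_i=1,\qquad \pi(g)E_i=E_i\quad\forall\,g\in K_i .$$

A resolution involves only the restriction of $\pi$ to the group generated by the $K_i$, which is what makes the notion suitable for induction. The next statement relates it to weak containment. Its proof uses two standard devices, Arveson's extension theorem and Følner truncation.

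**2.3. Proposition.** *Let $\mathcal X$ be a family in $\Gamma$, and let $\pi$ be a representation of $\Gamma$ on $\mathcal H$.*

(i) *If $\pi$ is weakly contained in $\lambda_{\mathcal X}$, then $\pi$ has a resolution relative to every cover of $\mathcal X$.*

(ii) *If $\Gamma$ is amenable, the converse holds.*

*Proof.* (i) Every point of $\Omega=\bigsqcup_{H\in\mathcal X}\Gamma/H$ has its stabilizer in $\mathcal X$. We may therefore partition $\Omega$ into sets $\Omega_i$ fixed pointwise by $K_i$. The corresponding projections $p_i$ form a resolution of $\lambda_{\mathcal X}$.

By [1], the $*$-homomorphism $\lambda_{\mathcal X}(a)\mapsto\pi(a)$ extends to a unital completely positive map $\psi:B(\ell^2(\Omega))\to B(\mathcal H)$. Each $\lambda_{\mathcal X}(g)$ lies in the multiplicative domain of $\psi$, so the operators $\psi(p_i)$ form a resolution of $\pi$.

(ii) Fix $a\in\mathbb C\Gamma$ and $\varepsilon>0$. Choose a nonempty finite set $\Phi$ with $|g\Phi\,\triangle\,\Phi|\le\varepsilon^2|\Phi|$ for all $g\in\operatorname{supp}a$. Put $\Psi=\Phi\cup(\operatorname{supp}a)\Phi$ and $F=\Psi^{-1}\Psi$.

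Choose $H_1,\dots,H_k\in\mathcal X$ so that the sets $H_i\cap F$ exhaust all the sets $H\cap F$ with $H\in\mathcal X$. The groups $K_i=\langle H_i\cap F\rangle$ cover $\mathcal X$. Let $(E_i)$ be a resolution relative to this cover.

For $\Xi\subseteq\Psi$, define $V_\Xi:\mathcal H\to\bigoplus_i\ell^2(\Gamma/H_i)\otimes\mathcal H$ as follows. For a coset $x\in\Gamma/H_i$ meeting $\Psi$, set
$$(V_\Xi v)(i,x)=|\Xi\cap x|^{1/2}\,E_i^{1/2}\pi(\gamma)^{-1}v,\qquad\gamma\in\Psi\cap x ,$$
and use the value zero on the other cosets. The choice of $\gamma$ is immaterial. Indeed, two choices differ by an element $h\in H_i\cap F$, and $E_i^{1/2}\pi(h)=E_i^{1/2}$.

Since $(\sqrt m-\sqrt n)^2\le|m-n|$, for $\Xi,\Xi'\subseteq\Psi$ we have
$$\|V_\Xi v-V_{\Xi'}v\|^2\le\sum_{\gamma\in\Xi\triangle\Xi'}\ \sum_i\|E_i^{1/2}\pi(\gamma)^{-1}v\|^2=|\Xi\,\triangle\,\Xi'|\,\|v\|^2 ,$$
with equality when $\Xi'=\emptyset$. In particular $V=|\Phi|^{-1/2}V_\Phi$ is an isometry.

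Let $\rho=\bigoplus_i\lambda_{\Gamma/H_i}\otimes1$. For $g\in\operatorname{supp}a$ one has $\rho(g)V_\Phi=V_{g\Phi}\pi(g)$, whence $\|\rho(g)V-V\pi(g)\|\le\varepsilon$. Therefore
$$\|\pi(a)\|\le\|\rho(a)\|+\varepsilon\|a\|_1\le\|\lambda_{\mathcal X}(a)\|+\varepsilon\|a\|_1 ,$$
and $\varepsilon$ was arbitrary. ∎

## 3. Subgroups of finite index

The aim of this section is Proposition (3.3). Amenability plays no role in it. We start with the theorem of Paré and Schelter.

**3.1. Lemma.** *Let $\mathfrak n$ be a complex algebra, not necessarily unital. Let $\mathcal D\subseteq M_n(\mathfrak n)$ be a subalgebra of diagonal matrices such that each diagonal coordinate maps $\mathcal D$ onto $\mathfrak n$. For every $X\in M_n(\mathfrak n)$, some power $X^d$, with $d\geq 1$, is a linear combination of words in $X$ and elements of $\mathcal D$, each word having at least one letter from $\mathcal D$.*

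*Proof.* Let $\mathcal U$ be the algebra generated by $X$ and $\mathcal D$. The words in question span the ideal $(\mathcal D)$ of $\mathcal U$ generated by $\mathcal D$. We write $\equiv$ for congruence modulo this ideal, and argue by induction on $n$. If $n=1$ then $X\in\mathcal D$.

Let $n>1$. Subtracting an element of $\mathcal D$ from $X$, we may assume that $X_{11}=0$. For a matrix $Y$, let $Y^\flat$ be its lower right $(n-1)\times(n-1)$ block, and let $Y^\circ$ be its first column with the top entry deleted.

Suppose that $G\in\{X\}\cup\mathcal D$, and that $Y\in\mathcal U$ has $Y_{11}=0$. Choose $D\in\mathcal D$ with $D_{11}=(GY)_{11}$, and put $G*Y=GY-D$. Then
$$(G*Y)_{11}=0,\qquad G*Y\equiv GY,\qquad (G*Y)^\circ=G^\flat Y^\circ .$$
For a word $w$ in such letters, define $w*Y$ by applying the letters one at a time.

By induction, $(X^\flat)^d=\sum_jc_jw_j^\flat$. Here each $w_j$ is a word involving a letter from $\mathcal D$, and $w_j^\flat$ is obtained by applying $\flat$ to each letter. The matrix
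$$Z=X^d*X-\sum_jc_j\,w_j*X$$
then has first column zero, and $Z\equiv X^{d+1}$.

The algebra generated by $Z$ and $\mathcal D$ is block upper triangular, so $\flat$ is multiplicative on it. By induction again, this algebra contains an element $w\equiv0$ with $(Z^e-w)^\flat=0$ for some $e\geq 1$. The matrix $Z'=(Z^e-w)Z$ has first column zero and lower right block zero, so its square vanishes. As $Z'\equiv X^{(d+1)(e+1)}$, we conclude that $X^{2(d+1)(e+1)}\equiv0$. ∎

A submodule is *essential* if it meets every nonzero submodule nontrivially. A finite intersection of essential submodules is essential.

**3.2. Lemma.** *Let $N$ be a normal subgroup of finite index in a group $\Lambda$, and let $\mathfrak n$ be a $\Lambda$-invariant ideal of $\mathbb CN$. Put $R=\mathbb CN/\mathfrak n$ and $T=\mathbb C\Lambda/\mathbb C\Lambda\,\mathfrak n$, so that $R\subseteq T$. For an ideal $\mathfrak b$ of $T$, let $\mathfrak b^\perp=\{x\in T:x\mathfrak b=0\}$. Then the ideal $R\cap(\mathfrak b+\mathfrak b^\perp)$ is essential in $R$ as a right $R$-module.*

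*Proof.* Let $B=\mathfrak b+\mathfrak b^\perp$. For $0\ne x\in T$, either $x\in\mathfrak b^\perp$ or $0\neq x\mathfrak b\subseteq xT\cap\mathfrak b$. So $B$ is essential in $T$ as a right $T$-module. It suffices to show that it is essential as a right $R$-module.

Choose a right $R$-submodule $C\subseteq T$ maximal subject to $C\cap B=0$. Then $B\oplus C$ is $R$-essential. So is each of the finitely many distinct translates $(B\oplus C)t$, for $t\in\Lambda$. Their intersection $B'$ is an $R$-essential right ideal of $T$, and $B'=B\oplus(C\cap B')$.

Let $p:B'\to B$ be the associated $R$-linear projection. The formula
$$\tilde p(v)=\frac1{[\Lambda:N]}\sum_{Nt\in N\backslash\Lambda}p(vt^{-1})\,t$$
defines a $T$-linear projection of $B'$ onto $B$. Its kernel is a right ideal meeting $B$ trivially, hence is zero. Thus $B=B'$. ∎

**3.3. Proposition.** *Let $L$ be a subgroup of finite index in a group $\Delta$, and let $\mathfrak a$ be a $*$-ideal of $\mathbb CL$. Put*
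$$\mathfrak J=\{x\in\mathbb C\Delta:\ x\,\mathbb C\Delta\subseteq\mathbb C\Delta\,\mathfrak a\}.$$
*If $\pi$ is a representation of $\Delta$ on a nonzero Hilbert space $\mathcal H$, and $\pi(\mathfrak J)=0$, then some nonzero vector of $\mathcal H$ is annihilated by $\pi(\mathfrak a)$.*

*Proof.* Assume that there is no such vector. We shall find an element of $\mathfrak J$ on which $\pi$ does not vanish.

For $y=tL\in\Delta/L$, put $\Delta_y=tLt^{-1}$ and $\mathfrak a_y=t\mathfrak at^{-1}$. Since $\mathfrak a_y$ is self-adjoint, our assumption says that $\pi(\mathfrak a_y)\mathcal H$ has dense span for each $y$.

Let $N=\bigcap_y\Delta_y$ and $\mathfrak n=\mathbb CN\cap\ker\pi$. Put
$$R=\mathbb CN/\mathfrak n,\qquad T_y=\mathbb C\Delta_y/\mathbb C\Delta_y\mathfrak n,\qquad T=\mathbb C\Delta/\mathbb C\Delta\,\mathfrak n ,$$
so that $R\subseteq T_y\subseteq T$. The representation $\pi$ descends to $T$, and is injective on the nonzero $*$-algebra $R$.

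*Step 1. There is $u\in\mathbb C\Delta$, with $\pi(u)$ positive and nonzero, such that*
$$ut\in\mathbb C\Delta\,\mathfrak a+\mathbb C\Delta\,\mathfrak n\qquad\forall\,t\in\Delta .\tag{3.3.1}$$

Let $\bar{\mathfrak a}_y$ be the image of $\mathfrak a_y$ in $T_y$, and let $\mathfrak c_y=\{c\in T_y:c\,\bar{\mathfrak a}_y=0\}$. The density noted above gives $\pi(\mathfrak c_y)=0$. So $\pi$ vanishes on the ideal $\mathfrak b$ of $T$ generated by all the $\mathfrak c_y$.

By (3.2), applied to $\Delta$ and to each $\Delta_y$, the ideal
$$\mathfrak e=R\cap(\mathfrak b+\mathfrak b^\perp)\cap\bigcap_y(\bar{\mathfrak a}_y+\mathfrak c_y)$$
is essential in $R$, hence nonzero. Take $0\ne r\in\mathfrak e$, and write $r=b+x$ with $b\in\mathfrak b$ and $x\in\mathfrak b^\perp$. Then $\pi(x)=\pi(r)$.

Since $r^*r\in\mathfrak e\subseteq\bar{\mathfrak a}_y+\mathfrak c_y$ and $x\mathfrak c_y=0$, we have $xr^*r\in T\bar{\mathfrak a}_y$ for every $y$. Moreover
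$$\pi(xr^*r)=\pi(r)\pi(r)^*\pi(r)\ne0 .$$
Lift $xr^*r$ to $z\in\mathbb C\Delta$, and put $u=z^*z$. Then $u$ lies in each of the left ideals $\mathbb C\Delta\,\mathfrak a_y+\mathbb C\Delta\,\mathfrak n$. Taking $y=tL$ and multiplying on the right by $t$ gives (3.3.1).

*Step 2. Some power of $u$ lies in $\mathfrak J+\mathbb C\Delta\,\mathfrak n$.*

Let $t_1,\dots,t_n$ be a transversal for $N$ in $\Delta$. It is a basis of $\mathbb C\Delta$ as a right $\mathbb CN$-module, and we identify the endomorphisms of this module with matrices over $\mathbb CN$. By (3.3.1) there are $X_{ij}\in\mathfrak n$ with
$$ut_j-\sum_it_iX_{ij}\in\mathbb C\Delta\,\mathfrak a .$$
The left ideal $\mathbb C\Delta\,\mathfrak a$ is also a right $\mathbb CN$-module. So the endomorphism $X=(X_{ij})$ satisfies
$$X(v)-uv\in\mathbb C\Delta\,\mathfrak a\qquad\forall\,v\in\mathbb C\Delta .\tag{3.3.2}$$

Left multiplication by $s\in\mathfrak n$ is the diagonal matrix $D(s)=\operatorname{diag}(t_i^{-1}st_i)$. These matrices form an algebra $\mathcal D$ as in (3.1). Hence $X^d$ is a linear combination of words in $X$ and the $D(s)$, each involving some $D(s)$.

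Let $w\in\mathbb C\Delta$ be the same combination, with $X$ replaced by $u$ and each $D(s)$ replaced by $s$. Then $w\in\mathbb C\Delta\,\mathfrak n$. Applying (3.3.2) one letter at a time, and using that $\mathbb C\Delta\,\mathfrak a$ is a left ideal, we get $(u^d-w)v\in\mathbb C\Delta\,\mathfrak a$ for all $v$. That is, $u^d-w\in\mathfrak J$.

Finally $\pi(u^d-w)=\pi(u)^d\ne0$, contradicting $\pi(\mathfrak J)=0$. ∎

## 4. Ordinary families

A subgroup is *confined* if the trivial subgroup is not a limit of its conjugates.

**4.1. Definition.** A subgroup $H$ of a finitely generated group $\Delta$ is *exceptional* if all of the following hold:

(a) $H$ is confined in $\Delta$;

(b) $H$ is not contained in any proper subgroup of $\Delta$ which is normal or of finite index;

(c) $HM\neq\Delta$ for every locally finite normal subgroup $M$ of $\Delta$.

A family $\mathcal X$ in a group $\Gamma$ is *ordinary* if $H\cap\Delta$ is not exceptional in $\Delta$, for every $H\in\mathcal X$ and every finitely generated $\Delta\le\Gamma$.

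By (c), $\Delta$ is never exceptional in itself. Subfamilies of an ordinary family are ordinary, and so are its restrictions $\mathcal X|_\Delta$. We first deal with subgroups which violate (c).

**4.2. Lemma.** *Let $M$ be a locally finite normal subgroup of a finitely generated group $\Delta$, and let $\mathcal Y$ be a family in $\Delta$. Then $\mathcal Z=\{H\in\mathcal Y:HM\ne\Delta\}$ is a family. If $\pi$ is a representation on $\mathcal H$ vanishing on $I(\mathcal Y)$, then its subrepresentation $\pi_0$ on the closed span of $\pi(I(\mathcal Z))\mathcal H$ is weakly contained in $\lambda_{\mathcal Y}$.*

*Proof.* The equality $HM=\Delta$ says that $H$ meets $sM$ for each $s$ in a finite generating set. This condition is open and conjugation-invariant, so $\mathcal Z$ is a family.

Take $b\in I(\mathcal Z)$ and put $c=b^*b$. The set $W=\{H\in\mathcal Y:c\,\delta_H\ne0\}$ is compact and disjoint from $\mathcal Z$. For $g\in\operatorname{supp}c$ and $H\in W$ there is $m\in M$ with $m^{-1}g\in H$. By compactness, finitely many elements $m$ suffice for all such $g$ and $H$. They generate a finite group $M_0$.

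Let $\omega$ be a point of $\bigsqcup_{H\in\mathcal Y}\Delta/H$. If its stabilizer is not in $W$, then $c\,\delta_\omega=0$. Otherwise $g\omega\in M_0\omega$ for every $g\in\operatorname{supp}c$. Thus $\lambda_{\mathcal Y}(c)$ is block diagonal with respect to the $M_0$-orbits.

The blocks have size at most $|M_0|$, and each entry is a sum of coefficients of $c$. So only finitely many distinct blocks occur, and $\lambda_{\mathcal Y}(c)$ has finite spectrum.

Let $q$ be the monic polynomial whose roots, all simple, are the points of this spectrum. Then $q(c)\in I(\mathcal Y)$, so $q(\pi(c))=0$. It follows that
$$\|\pi(b)\|\le\|\lambda_{\mathcal Y}(b)\|\qquad\forall\,b\in I(\mathcal Z).$$

Consequently $\pi_0$ induces a nondegenerate representation of the closure of $\lambda_{\mathcal Y}(I(\mathcal Z))$, which is an ideal of $\lambda_{\mathcal Y}(C^*(\Delta))$. The canonical extension of this representation to the whole algebra sends $\lambda_{\mathcal Y}(a)$ to $\pi_0(a)$, for every $a\in\mathbb C\Delta$. ∎

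We now come to the induction, which is valid for all groups.

**4.3. Proposition.** *Let $\mathcal X$ be an ordinary family in a group $\Gamma$, and let $K_1,\dots,K_k$ be a cover of $\mathcal X$. Every representation $\pi$ which vanishes on $I(\mathcal X)$ has a resolution relative to this cover.*

*Proof.* We use induction on $k$, for all groups and families at once. If $k=0$, then $\mathcal X=\emptyset$ and $\pi$ acts on the zero space. Let $k\ge1$. If some $K_i$ is trivial we may take $E_i=1$, so assume that none is.

By (2.1.iii) we may replace $\Gamma$ by $\Delta=\langle K_1,\dots,K_k\rangle$, and $\mathcal X$ by $\mathcal X|_\Delta$. Every member of the family is then confined in $\Delta$.

A direct sum of representations with resolutions has a resolution. By Zorn's lemma it is therefore enough to prove the following: *if $\pi$ acts on $\mathcal H\ne0$ and vanishes on $I(\mathcal X)$, then some nonzero subrepresentation of $\pi$ has a resolution.*

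By (2.1.ii) and Zorn's lemma, there is a minimal family $\mathcal Y\subseteq\mathcal X$ with $\pi(I(\mathcal Y))=0$. It is nonempty, and
$$\pi(I(\mathcal Z))\ne0\quad\text{for every family }\mathcal Z\subsetneq\mathcal Y .\tag{4.3.1}$$

Suppose that $HM=\Delta$ for some $H\in\mathcal Y$ and some locally finite normal subgroup $M$. By (4.3.1), the subrepresentation provided by (4.2) is nonzero. It has a resolution by (2.3.i), and we are done.

We may thus assume that every $H\in\mathcal Y$ satisfies (4.1.a) and (4.1.c). Not being exceptional, each $H$ lies in a proper subgroup which is normal or of finite index. Consider the families
$$\mathcal Y_i=\{H\in\mathcal Y:\text{no conjugate of }H\text{ contains }K_i\}\qquad(1\le i\le k),$$
$$\mathcal Y_L=\{H\in\mathcal Y:H\text{ lies in a conjugate of }L\}\qquad(1<[\Delta:L]<\infty).$$
There are countably many of them, because $\Delta$ is finitely generated. A proper normal subgroup fails to contain some $K_i$, so their union is $\mathcal Y$.

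By Baire's theorem one of them, say $\mathcal Y'$, has nonempty interior $O$ in $\mathcal Y$. The set $\mathcal Z=\mathcal Y\setminus O$ is a proper subfamily, so the closed span of $\pi(I(\mathcal Z))\mathcal H$ is a nonzero invariant subspace. Since $\mathcal Y'\cup\mathcal Z=\mathcal Y$, this subspace is annihilated by $I(\mathcal Y')$, by (2.1.i). Passing to it, we may assume that $\pi(I(\mathcal Y'))=0$.

If $\mathcal Y'=\mathcal Y_i$, then $\mathcal Y'$ is covered by the $K_j$ with $j\ne i$. The induction hypothesis applies, and we put $E_i=0$.

Suppose finally that $\mathcal Y'=\mathcal Y_L$. For $y\in\Delta/L$, with stabilizer $\Delta_y$, the set
$$\mathcal Y^y=\{H\in\mathcal Y:H\subseteq\Delta_y\}$$
is an ordinary family in $\Delta_y$. Let $\mathfrak a_y=I(\mathcal Y^y)\subseteq\mathbb C\Delta_y$.

An element of $\mathbb C\Delta\,\mathfrak a_y$ annihilates $\delta_H$ for all $H\in\mathcal Y^y$. Take $\mathfrak a$ to be the ideal $\mathfrak a_y$ at the trivial coset. The ideal $\mathfrak J$ of (3.3) equals $\bigcap_y\mathbb C\Delta\,\mathfrak a_y$, so it is contained in $I(\mathcal Y_L)$. By (3.3), the subspaces
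$$\mathcal H_y=\{v\in\mathcal H:\pi(\mathfrak a_y)v=0\}$$
are nonzero. They are permuted by $\pi(\Delta)$, and $\mathcal H_y$ is invariant under $\Delta_y$. Let $P_y$ be the projection onto $\mathcal H_y$.

The family $\mathcal Y^y$ is covered by those $K_i$ which lie in $\Delta_y$. There are fewer than $k$ of them, because $\Delta_y\ne\Delta$. The induction hypothesis, applied to $\Delta_y$ acting on $\mathcal H_y$, gives positive operators $E_{y,i}$ with
$$\sum_iE_{y,i}=P_y,\qquad\pi(g)E_{y,i}=E_{y,i}\quad\forall\,g\in K_i ,$$
where we put $E_{y,i}=0$ if $K_i\not\subseteq\Delta_y$.

The nonzero positive operator $P=\sum_yP_y$ commutes with $\pi(\Delta)$. Choose $\varepsilon>0$ so that its spectral projection $Q$ for $[\varepsilon,\infty)$ is nonzero. Let $A=f(P)$, where $f(s)=s^{-1/2}$ for $s\ge\varepsilon$, and $f(s)=0$ otherwise. Then $A$ commutes with $\pi(\Delta)$, and the operators
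$$E_i=A\Big(\sum_yE_{y,i}\Big)A$$
have sum $Q$. They form a resolution of the subrepresentation on $Q\mathcal H$. ∎

**4.4. Theorem.** *If $\mathcal X$ is an ordinary family in an amenable group, then $I(\mathcal X)$ is dense in $J(\mathcal X)$.*

*Proof.* By (4.3) and (2.3.ii), every representation vanishing on $I(\mathcal X)$ is weakly contained in $\lambda_{\mathcal X}$. ∎

Let us say that $\Gamma$ has *property* (M) if each finitely generated $\Delta\le\Gamma$ has a locally finite normal subgroup $M$ such that every maximal subgroup of $\Delta$ containing $M$ has finite index.

**4.5. Proposition.**

(i) *A family is ordinary if each of its members is subnormal or closed in the profinite topology.*

(ii) *In a group with property* (M), *every family is ordinary.*

(iii) *A group has property* (M) *if its quotient by some locally finite normal subgroup is nilpotent-by-(virtually polycyclic), or is an amenable linear group over a field, or embeds in the first Grigorchuk group.*

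*Proof.* (i) Let $\Delta$ be a finitely generated subgroup with $H\cap\Delta\ne\Delta$. If $H$ is subnormal, then $H\cap\Delta$ lies in a proper normal subgroup of $\Delta$. If $H$ is profinitely closed, some subgroup of finite index contains $H$ but not $\Delta$. In both cases (4.1.b) fails.

(ii) Let $H\le\Delta$, and take $M$ as in property (M). If $HM\ne\Delta$, then $HM$ lies in a maximal subgroup, since $\Delta$ is finitely generated. This subgroup has finite index. So either (4.1.b) or (4.1.c) fails.

(iii) We must check that, in a finitely generated group $\Delta$ of one of the three types, every maximal subgroup $L$ has finite index. The arguments are known.

Suppose that $N\trianglelefteq\Delta$ is nilpotent and $\Delta/N$ is virtually polycyclic. Dividing by the core of $L$, we may assume that this core is trivial. If $N=1$, then $L$ has finite index, because all subgroups of a virtually polycyclic group are profinitely closed. Otherwise the centre $Z$ of $N$ is nontrivial. Maximality of $L$ then gives $\Delta=ZL$ and $Z\cap L=1$, and shows that $Z$ is a simple $\mathbb Z[\Delta/N]$-module. Such modules are finite by Roseblade's theorem [20].

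A finitely generated amenable linear group is virtually solvable, by the Tits alternative. It is therefore virtually triangularizable over an algebraically closed field, and belongs to the previous case.

Finally, Grigorchuk and Wilson [10] proved that every infinite finitely generated subgroup of Grigorchuk's group is abstractly commensurable with the whole group. Extending a theorem of Pervova [18], they also proved that in any group commensurable with it, all maximal subgroups have finite index. ∎

Grigorchuk's group is amenable but not elementary amenable [9]. Its permutational wreath products with finite lamp groups are also covered by (iii).

**4.6. Corollary.** *Every amenable group $\Gamma$ with property* (M) *has the Density Property. Moreover, for $H\le\Gamma$, a representation is weakly contained in $\lambda_{\Gamma/H}$ if and only if it vanishes on the annihilator of $\mathbb C[\Gamma/H]$ in $\mathbb C\Gamma$. In particular, two quasi-regular representations of $\Gamma$ are weakly equivalent if and only if the corresponding permutation modules have the same annihilator.*

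*Proof.* The first assertion follows from (4.4) and (4.5.ii). For the rest, let $\mathcal X$ be the closure of the conjugacy class of $H$. By [2, Proposition 3.3], $\lambda_{\mathcal X}$ is weakly equivalent to $\lambda_{\Gamma/H}$. So $I(\mathcal X)$ is the annihilator in question, and it is dense in $\ker\lambda_{\Gamma/H}$. ∎

**4.7. Remark.** The derived subgroup of the topological full group of a minimal subshift is finitely generated, infinite, simple and amenable. A point stabilizer in it is exceptional. Theorem (4.4) does not apply to families containing such a subgroup, and we do not know whether its conclusion holds for every family in every amenable group.

## 5. Amenable groupoids

Let $\mathcal G$ be a second countable étale groupoid with locally compact Hausdorff unit space. Call a unit *Hausdorff* if no net of units converging to it has a second limit in $\mathcal G$.

If a net of Hausdorff units converges to a unit $x$, its limits form a subgroup of the isotropy group $\mathcal G_x^x$. The subgroups obtained from nets whose set of limits does not grow on passing to subnets are the *limit subgroups* at $x$. They form a family $\mathcal X(x)$ in $\mathcal G_x^x$, as shown in [11].

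If $\mathcal G$ is amenable, then so are its isotropy groups, and $C^*(\mathcal G)=C^*_r(\mathcal G)$; see [3], [4]. We use the following reduction, which combines [11, Theorem 5.5] with [8, Proposition 3.1 and Theorems 3.4 and 6.3].

**5.1. Theorem** (Gonzales and Hume). *Let $\mathcal G$ be a second countable amenable étale groupoid. Suppose that $I(\mathcal X(x))$ is dense in $J(\mathcal X(x))$ for every unit $x$. Then $J\cap\mathcal C_c(\mathcal G)$ is dense in $J$. If the unit space is totally disconnected, then the linear combinations of characteristic functions of compact slices which lie in $J$ are already dense in $J$.*

Together with (4.4) and (4.5), this proves our main theorem.

**5.2. Theorem.** *Let $\mathcal G$ be a second countable amenable étale groupoid, not necessarily Hausdorff. If $\mathcal X(x)$ is ordinary for every unit $x$, then $J\cap\mathcal C_c(\mathcal G)$ is dense in the singular ideal $J$. The hypothesis holds provided that, at each unit $x$, one of the following is true:*

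(i) *every limit subgroup is subnormal or profinitely closed in $\mathcal G_x^x$;*

(ii) *$\mathcal G_x^x$ has property* (M). *This is so if, modulo a locally finite normal subgroup, it is linear, or nilpotent-by-(virtually polycyclic), or a subgroup of Grigorchuk's group.*

In a bundle of groups all limit subgroups are normal, so (i) contains the result of [8] on amenable bundles. We end with the universal property that motivated Question (1.1).

**5.3. Corollary.** *Let $\mathcal G$ satisfy the hypotheses of* (5.2) *and have totally disconnected unit space. Let $\mathcal S$ be an inverse semigroup of compact slices which is a basis for $\mathcal G$. For a tight representation $\pi$ of $\mathcal S$ in a unital C\*-algebra $A$, the following are equivalent:*

(i) *there is a $*$-homomorphism $C^*_{\rm ess}(\mathcal G)\to A$ sending the class of $1_S$ to $\pi(S)$, for every $S\in\mathcal S$;*

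(ii) *$\sum_jc_j\pi(S_j)=0$ whenever $S_1,\dots,S_n\in\mathcal S$ and $c_1,\dots,c_n\in\mathbb C$ are such that $\sum_jc_j1_{S_j}$ vanishes on a dense subset of $\mathcal G$.*

*The homomorphism in* (i) *is unique.*

*Proof.* Every compact slice is a finite union of members of $\mathcal S$. If $S,T\in\mathcal S$ lie in a common slice, then $S\cap T=ST^*T\in\mathcal S$. By inclusion and exclusion, the functions $1_S$ therefore span the same space as the characteristic functions of all compact slices. This space is dense in $C^*(\mathcal G)$, which gives uniqueness.

Clearly (i) implies (ii). Conversely, [6, Corollary 4.10] provides a $*$-homomorphism $\phi:C^*(\mathcal G)\to A$ with $\phi(1_S)=\pi(S)$. Condition (ii) says that $\phi$ vanishes on the intersection of $J$ with the span of the $1_S$. By (4.4) and (5.1), this intersection is dense in $J$. Hence $\phi$ factors through $C^*_{\rm ess}(\mathcal G)$. ∎
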